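# A short proof of the minimax rate for private synthetic data with smooth queries

Claude

*Autonomous unpublished manuscript*

## Abstract

Differentially private synthetic data can answer smooth queries more accurately than Lipschitz queries. For $n$ records in $[-1,1]^d$ and queries with $k$ bounded derivatives, Ding, He and Zhu found the minimax error $n^{-\min\{1,k/d\}}$, up to a logarithm when $k=d$. Their upper bound uses multivariate Chebyshev expansions, a higher-order Jackson theorem, a quadratic program, and a convergence theorem for empirical measures.

We prove their theorem without these tools, keeping the rates, the explicit dependence on $k$ and $d$, and a polynomial running time. We spread each record over a grid with Lagrange interpolation weights, so that the Fourier expansion of a query is finite and needs no truncation. We then choose the synthetic records greedily, one at a time. Apart from calculus and linear algebra, the proof quotes only the privacy of the Gaussian mechanism. We also include a short proof of the lower bound.

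## 1 Introduction

Differential privacy (DP) requires that replacing one person's record has little effect on the distribution of what is published (Dwork and Roth, 2014). A synthetic dataset is a convenient thing to publish, since it has the format of the original data and can be reused at no further cost in privacy. How accurate it can be depends on the queries it has to answer.

### 1.1 Private synthetic data for smooth queries

For Lipschitz queries on the cube, the optimal error is of order $n^{-1/d}$ when $d\ge2$ (Boedihardjo et al., 2024; He et al., 2023). Wang et al. (2016) studied smoother queries by releasing noisy trigonometric moments after the substitution $x=\cos\theta$. Musco et al. (2025) showed that such moments give the optimal Lipschitz exponent when they are weighted by frequency. Ding, He and Zhu (2026a) extended that analysis to every smoothness order $k$ and proved a lower bound with the same exponent.

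Moment matching has since been applied to other metrics (Ding et al., 2026b; Rosenblatt et al., 2026). The framework of Ding et al. (2026b) contains the algorithm for smooth queries as a special case. Its general theorem assumes the comparison between query error and moment error, and it keeps separate fitting and sampling steps. We know of no other proof for general $k$, which leads to the question:

> *Does the optimal rate for smooth queries, with its explicit constant, have a short elementary proof?*

### 1.2 Main results

Let $\Omega=[-1,1]^d$, and write $p_X$ for the empirical measure of a dataset $X$.

**Definition 1 (Differential privacy).** A randomized algorithm $\mathcal M$ on $\Omega^n$ is *$(\varepsilon,\delta)$-DP* if
$$\mathbb P(\mathcal M(X)\in E)\le e^\varepsilon\,\mathbb P(\mathcal M(X')\in E)+\delta$$
for every event $E$ whenever $X$ and $X'$ differ in one record.

Write $\langle f,\mu\rangle=\int f\,\mathrm d\mu$. For an integer $k\ge1$, the queries and the error are
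$$\mathcal F_k=\Big\{f\in C^k(\Omega):\max_{|\alpha|\le k}\|\partial^\alpha f\|_\infty\le1\Big\},\qquad d_k(p,q)=\sup_{f\in\mathcal F_k}|\langle f,p-q\rangle|.$$
Both theorems below are due to Ding et al. (2026a). Our main contribution is the proof of the first.

**Theorem 2 (Upper bound).** *Let $\varepsilon,\delta\in(0,1)$, and suppose that*
$$N:=\frac{\varepsilon n}{\sqrt{\log(1.25/\delta)}}\ge1.$$
*Algorithm 1 is $(\varepsilon,\delta)$-DP and runs in time polynomial in $n$ for fixed $k,d$. For every $X\in\Omega^n$, its output $Y$ satisfies*
$$\mathbb E\,d_k(p_X,p_Y)\le (Ck)^k\,d^{\max\{1,k/2\}}\cdot\begin{cases}N^{-k/d}&\text{if }k<d,\\ (1+\log N)/N&\text{if }k=d,\\ 1/N&\text{if }k>d,\end{cases}$$
*where $C$ is an absolute constant.*

**Remark 3 (Comparison with Ding et al., 2026a).** The original statement assumes $N\ge(ck)^{\max\{d,k\}}$ for an absolute constant $c$, and has $\log(\varepsilon n)$ in place of $1+\log N$. With $c=3$, that assumption gives $\varepsilon n\ge0.47N\ge1.41$, and hence $1+\log N\le7\log(\varepsilon n)$. So Theorem 2 contains the original statement in all three cases, including the bound on the constant.

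**Theorem 4 (Lower bound).** *Fix $c_1>1$ and put $c_2=e^{-1-c_1}/2$. If $c_1/n<\varepsilon<c_1$ and $0\le\delta\le c_2(e^\varepsilon-1)$, then every $(\varepsilon,\delta)$-DP synthetic data algorithm $\mathcal M$ satisfies*
$$\sup_{X\in\Omega^n}\mathbb E\,d_k(p_X,p_{\mathcal M(X)})\ge c\,(n\varepsilon)^{-\min\{1,k/d\}},$$
*where $c>0$ depends only on $k$ and $c_1$.*

**Technical overview.** We keep the cosine substitution, the frequency weights and the allocation of Gaussian noise from Wang et al. (2016), Musco et al. (2025) and Ding et al. (2026a). Two changes shorten the rest.

First, we approximate each record by a signed measure on a periodic grid. On the grid, a query is exactly a finite Fourier sum, and Parseval's identity for finite differences bounds its coefficients. The only approximation error is a Taylor remainder in one variable. This removes Jackson's theorem, Bernstein's inequality and all mixed derivatives.

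Spreading points over a grid with Lagrange weights before taking a Fourier transform is an old numerical device (Press and Rybicki, 1989). If the constant in Theorem 2 did not matter, any $k$ nearby nodes would do. To obtain that constant, we put two nodes next to the point and space the others about $\sqrt d$ apart. The weights then have total variation at most $1+1/d$, so their $d$-fold product stays bounded.

Second, we build $Y$ directly from the noisy moments by a greedy rule. One induction replaces the quadratic program, the analysis of its solver, the sampling step and the convergence theorem for empirical measures. The rule is a form of greedy approximation in Hilbert space (Jones, 1992; Barron et al., 2008) and is close to kernel herding (Chen et al., 2010). Fitting synthetic data to a private mean of features also appears in Balog et al. (2018).

The proof of Theorem 4 condenses the argument of Ding et al. (2026a), which applies the private Assouad method of Acharya et al. (2021) to bump functions. We claim no new idea there.

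**Organization of the paper.** Section 2 fixes notation, and Section 3 states the comparison between $d_k$ and the moments. Section 4 gives the algorithm and proves Theorem 2. Appendix A proves Theorem 4. The three auxiliary results are proved in Appendices B–D, and Appendix E counts operations.

## 2 Preliminaries

The letter $C$ denotes an absolute constant that may change between occurrences. For a finitely supported signed measure $w$, put $\|w\|_1=\sum_z|w(z)|$. We identify $\mathbb C^M$ with $\mathbb R^{2M}$.

### 2.1 Differential privacy

**Lemma 5 (Gaussian mechanism; Dwork and Roth, 2014, Theorem 3.22).** *Let $\varepsilon,\delta\in(0,1)$. Suppose that $F:\Omega^n\to\mathbb R^D$ changes by at most $\Delta$ in Euclidean norm when one record is replaced. If $\sigma>\Delta\sqrt{2\log(1.25/\delta)}/\varepsilon$, then $F(X)+\mathcal N(0,\sigma^2I_D)$ is $(\varepsilon,\delta)$-DP.*

By Definition 1, any function of a private output is private with the same parameters.

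### 2.2 The Fourier basis of a finite grid

Fix an integer $m\ge1$ and put $M=m^d$. List the integer points of $(-m/2,m/2]^d$ as $K_1=0,K_2,\dots,K_M$, in order of nondecreasing $\|\cdot\|_\infty$. Then $j\le(2\|K_j\|_\infty+1)^d$, so
$$j^{1/d}\le3\|K_j\|_\infty\qquad(j\ge2).\tag{1}$$
Let $\chi_j(z)=\exp(2\pi\mathrm i\,K_j\cdot z/m)$. Every function $g$ on $\mathbb Z^d$ with period $m$ in each coordinate has an expansion
$$g=\sum_{j=1}^M \hat g_j\chi_j,\qquad\sum_{j=1}^M|\hat g_j|^2=\frac1M\sum_{z\in\{1,\dots,m\}^d}|g(z)|^2\le\|g\|_\infty^2.\tag{2}$$

## 3 Integral probability metric and rounded Fourier moments

The following lemma replaces a point by a signed measure on the integer grid. Its proof, in Appendix B, gives a formula for the weights.

**Lemma 6 (Signed rounding).** *For each $t\in\mathbb R^d$ there is an explicit signed measure $w_t$, supported on at most $(2k+2)^d$ points of $\mathbb Z^d$, such that $\|w_t\|_1\le e$ and*
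$$|g(t)-\langle g,w_t\rangle|\le C^k\,d^{\max\{1,k/2\}}\max_i\|\partial_i^kg\|_\infty\qquad\text{for all }g\in C^k(\mathbb R^d).$$

For $x\in\Omega$, put $t(x)=\frac m{2\pi}(\arccos x_1,\dots,\arccos x_d)$ and define
$$\phi_j(x)=\langle\chi_j,w_{t(x)}\rangle,\qquad\Phi(x)=\big(j^{-k/d}\phi_j(x)\big)_{j=1}^M\in\mathbb C^M.$$
Lemma 6 gives $|\phi_j|\le e$. The *rounded Fourier moments* of a probability measure $p$ are the entries of $\Phi(p)=\int\Phi\,\mathrm dp$. We show in Appendix C that they control all smooth queries.

**Theorem 7 (Comparison of $d_k$ with rounded moments).** *For all $m\ge1$ and all probability measures $p,q$ on $\Omega$,*
$$d_k(p,q)\le(Ck)^k\,d^{\max\{1,k/2\}}\Big(m^{-k}+\|\Phi(p)-\Phi(q)\|_2\Big).$$

**Remark 8 (Why the weights are signed).** Appendix D of the arXiv version of Ding et al. (2026a) obtains its Jackson estimate by convolution with a nonnegative kernel. Such a kernel, of degree $m$ and mass one, cannot approximate even $\cos\theta$ to better than order $m^{-2}$ (Korovkin, 1960). For $k\ge3$, that step therefore needs a signed kernel, together with a bound on the $d$-th power of its $L^1$ norm. Our proof does not use that step. The corresponding bound here is $\|w_t\|_1\le e$.

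## 4 Greedy DP synthetic data generation for $k$-smooth queries

> **Algorithm 1: Greedy matching of rounded Fourier moments**
>
> **Input:** $X\in\Omega^n$ and $\varepsilon,\delta,k$. Set
> $$m=\lfloor N^{1/d}\rfloor,\quad M=m^d,\quad S=\sum_{j=1}^Mj^{-k/d},\quad L=\lceil N^{\min\{1,k/d\}}\rceil,\quad T=\lceil N^2\rceil.$$
>
> 1. Divide $\Omega$ into $L^d$ equal cubes, and let $\mathcal G$ be the set of their centers. Move each record to a nearest center, obtaining $\widetilde X$.
> 2. Put $v=\Phi(p_{\widetilde X})+\eta$, where
> $$\eta_j=\frac{8\sqrt S}{N}\,j^{-k/(2d)}(\xi_j+\mathrm i\,\xi_j')$$
> and all $\xi_j,\xi_j'$ are independent standard normal variables.
> 3. Put $r_0=0$. For $s=1,\dots,T$, choose $y_s\in\mathcal G$ to minimize the Euclidean norm of $r_s=r_{s-1}+\Phi(y_s)-v$.
>
> **Output:** $Y=(y_1,\dots,y_T)$. All ties are broken by a fixed rule.

Step 3 does almost as well as any probability measure on $\mathcal G$. The proof is in Appendix D.

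**Lemma 9 (Greedy selection).** *Suppose that $\|\Phi(y)\|_2\le b$ on $\mathcal G$. For every $v$, every $T\ge1$ and every probability measure $p$ on $\mathcal G$, Step 3 gives*
$$\|\Phi(p_Y)-v\|_2\le\|\Phi(p)-v\|_2+b/\sqrt T.$$

We now prove the privacy and accuracy claims of Theorem 2.

### 4.1 Privacy

Multiply the $j$-th entry of $v$ by $j^{k/(2d)}$. The result is
$$F(X)=\big(j^{-k/(2d)}\langle\phi_j,p_{\widetilde X}\rangle\big)_{j=1}^M$$
plus independent Gaussian noise of standard deviation $8\sqrt S/N$ in each real coordinate. Replacing one record of $X$ changes at most one record of $\widetilde X$. Since $|\phi_j|\le e$, it moves $F$ by at most $2e\sqrt S/n$. As $8>2\sqrt2\,e$, Lemma 5 shows that $v$ is $(\varepsilon,\delta)$-DP. So is $Y$, which is a function of $v$.

### 4.2 Accuracy

**(1) Error in Step 1.** Each coordinate of each record moves by at most $1/L$, so $d_k(p_X,p_{\widetilde X})\le d/L$.

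**(2) Error in Steps 2 and 3.** We have $\mathbb E\|\eta\|_2^2=128S^2/N^2$, so $\mathbb E\|\eta\|_2\le12S/N$. Apply Lemma 9 with $p=p_{\widetilde X}$ and $b=eS$. The triangle inequality gives
$$\mathbb E\|\Phi(p_Y)-\Phi(p_{\widetilde X})\|_2\le2\,\mathbb E\|\eta\|_2+\frac b{\sqrt T}\le\frac{27S}N.\tag{3}$$

**(3) Total error.** Since $m\ge N^{1/d}/2$, Theorem 7 yields
$$\mathbb E\,d_k(p_X,p_Y)\le\frac d{N^{\min\{1,k/d\}}}+(Ck)^kd^{\max\{1,k/2\}}\Big(\frac{2^k}{N^{k/d}}+\frac{27S}N\Big).$$
Since $M\le N$, comparison with an integral gives
$$S\le\begin{cases}\frac d{d-k}\,N^{1-k/d}&\text{if }k<d,\\ 1+\log N&\text{if }k=d,\\ \frac k{k-d}&\text{if }k>d.\end{cases}$$
Both fractions are at most $k+1\le2^k$, so they are absorbed into $(Ck)^k$. Together with the operation count in Appendix E, this proves Theorem 2. ∎

**Remark 10 (Size of the output).** We always have $T=O(n^2)$. If $2k<d$, we may take
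$$b^2=e^2\sum_{j\le M}j^{-2k/d}\le e^2(2k+1)N^{1-2k/d}$$
in the first inequality of (3). Then $T=\lceil N\rceil=O(n)$ records suffice. These are the sizes obtained by Ding et al. (2026a).

## References

- J. Acharya, Z. Sun and H. Zhang. Differentially private Assouad, Fano, and Le Cam. *ALT*, 2021.
- M. Balog, I. Tolstikhin and B. Schölkopf. Differentially private database release via kernel mean embeddings. *ICML*, 2018.
- A. Barron, A. Cohen, W. Dahmen and R. DeVore. Approximation and learning by greedy algorithms. *Annals of Statistics* 36, 2008.
- M. Boedihardjo, T. Strohmer and R. Vershynin. Private measures, random walks, and synthetic data. *Probability Theory and Related Fields* 189, 2024.
- Y. Chen, M. Welling and A. Smola. Super-samples from kernel herding. *UAI*, 2010.
- R. Ding, Y. He and Y. Zhu. Minimax optimal differentially private synthetic data for smooth queries. *COLT*, 2026a. arXiv:2602.01607.
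- R. Ding, Y. He and Y. Zhu. Differentially private synthetic data via generalized moment matching. arXiv:2610.30196, 2026b.
- C. Dwork and A. Roth. The algorithmic foundations of differential privacy. *Foundations and Trends in Theoretical Computer Science* 9, 2014.
- Y. He, R. Vershynin and Y. Zhu. Algorithmically effective differentially private synthetic data. *COLT*, 2023.
- L. Jones. A simple lemma on greedy approximation in Hilbert space and convergence rates for projection pursuit regression and neural network training. *Annals of Statistics* 20, 1992.
- P. Korovkin. *Linear Operators and Approximation Theory*. Hindustan Publishing, 1960.
- C. Musco, C. Musco, L. Rosenblatt and A. V. Singh. Sharper bounds for Chebyshev moment matching, with applications. *COLT*, 2025. arXiv:2408.12385.
- W. Press and G. Rybicki. Fast algorithm for spectral analysis of unevenly sampled data. *Astrophysical Journal* 338, 1989.
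- L. Rosenblatt, R. T. Witter and C. Musco. Differentially private synthetic data from sliced Chebyshev moments. arXiv:2610.42081, 2026.
- Z. Wang, C. Jin, K. Fan, J. Zhang, J. Huang, Y. Zhong and L. Wang. Differentially private data releasing for smooth queries. *Journal of Machine Learning Research* 17, 2016.

## Appendix A. Minimax lower bound

We prove Theorem 4.

**Step 1: Group privacy.** Put $s=\lceil1/\varepsilon\rceil$, so that $s\le n$ and $s\varepsilon\le1+c_1$. Let $P,P'$ be the output laws on two datasets that differ in $s$ records. Applying Definition 1 $s$ times gives, for every event $E$,
$$P(E)\le e^{s\varepsilon}P'(E)+\delta\,\frac{e^{s\varepsilon}-1}{e^\varepsilon-1}\le e^{1+c_1}P'(E)+\frac12.$$
Therefore
$$P(E^c)+P'(E)\ge c_2.\tag{4}$$

**Step 2: Test functions.** Let $Q$ be an integer with $1\le Q\le n/s$, and put $\ell=\lceil(2Q)^{1/d}\rceil\le4Q^{1/d}$. Divide $\Omega$ into $\ell^d$ equal cubes, and label $2Q$ of their centers as $z_{j,+},z_{j,-}$ for $1\le j\le Q$.

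Fix a smooth $\psi:\mathbb R\to[0,1]$ supported in $(-1,1)$, with $\psi(0)=1$. Put $H=\max_{0\le r\le k}\|\psi^{(r)}\|_\infty$ and $h=(H\ell)^{-k}$, and define
$$\Psi_z(x)=h\prod_{i=1}^d\psi\big(\ell(x_i-z_i)\big),\qquad f_j=\Psi_{z_{j,+}}-\Psi_{z_{j,-}}.$$
A derivative of order at most $k$ affects at most $k$ factors, so $\Psi_z\in\mathcal F_k$. The supports are disjoint, so every sum $\sum_j\pm f_j$ is in $\mathcal F_k$. Hence
$$d_k(p,q)\ge\sum_{j=1}^Q|\langle f_j,p-q\rangle|.\tag{5}$$

**Step 3: Datasets.** For $\theta\in\{\pm1\}^Q$, let $X^\theta$ have its $j$-th block of $s$ records at $z_{j,\theta_j}$, and all remaining records at $(1,\dots,1)$. Then $\langle f_j,p_{X^\theta}\rangle=\theta_jhs/n$.

Draw $\theta$ uniformly and let $Y=\mathcal M(X^\theta)$. Guess $\theta_j=1$ if $\langle f_j,p_Y\rangle>0$, and guess $\theta_j=-1$ otherwise. By (4), applied with the other signs fixed, the guess is wrong with probability at least $c_2/2$. A wrong guess forces $|\langle f_j,p_{X^\theta}-p_Y\rangle|\ge hs/n$. By (5), some $\theta$ therefore satisfies
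$$\mathbb E\,d_k(p_{X^\theta},p_Y)\ge\frac{c_2}{2(4H)^k}\cdot\frac{Qs}n\cdot Q^{-k/d}.$$
If $k\ge d$, take $Q=1$ and use $s/n\ge1/(n\varepsilon)$. If $k<d$, take $Q=\lfloor n/s\rfloor$ and use $Qs/n\ge1/2$ and $Q\le n\varepsilon$. ∎

## Appendix B. Proof of Lemma 6

We first define $w_t$ for a real number $t$. After an integer translation, we may assume $0\le t<1$. Put
$$R=\lceil4\sqrt d\,\rceil,\qquad a_0=1,\qquad a_j=jR\quad(1\le j\le k).$$
Let $w_t$ be given by the Lagrange interpolation weights at $t$ for the nodes $\pm a_0,\dots,\pm a_k$:
$$w_t(\pm a_j)=\frac{1\pm t/a_j}2\,\lambda_j,\qquad\lambda_j=\prod_{0\le l\le k,\ l\ne j}\frac{a_l^2-t^2}{a_l^2-a_j^2}.$$
Then $\langle P,w_t\rangle=P(t)$ for every polynomial $P$ of degree at most $2k+1$. In particular, $\sum_j\lambda_j=1$.

For $j\ge1$, separating the factor $l=0$ gives
$$|\lambda_j|\le\frac1{j^2R^2-1}\prod_{1\le l\le k,\ l\ne j}\frac{l^2}{|l-j|\,(l+j)}=\frac1{j^2R^2-1}\cdot\frac{2\,(k!)^2}{(k-j)!\,(k+j)!}\le\frac3{j^2R^2}.$$
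The equality holds because the products of $l$, $|l-j|$ and $l+j$ are $k!/j$, $(j-1)!\,(k-j)!$ and $(k+j)!/(2j\cdot j!)$, respectively. Thus $\sum_{j\ge1}|\lambda_j|\le5/R^2$ and $|\lambda_0|\le1+5/R^2$, so
$$\|w_t\|_1=\sum_{j=0}^k|\lambda_j|\le1+\frac1d.\tag{6}$$

Let $g\in C^k(\mathbb R)$. The weights reproduce the Taylor polynomial of $g$ at $t$ of degree $k-1$, and the nodes $\pm a_j$ lie within $2a_j$ of $t$. Therefore
$$|g(t)-\langle g,w_t\rangle|\le\frac{\|g^{(k)}\|_\infty}{k!}\sum_{j=0}^k|\lambda_j|(2a_j)^k\le\frac{2^k\big(2+5k^kR^{k-2}\big)}{k!}\,\|g^{(k)}\|_\infty\le C^k\big(1+d^{k/2-1}\big)\|g^{(k)}\|_\infty,\tag{7}$$
where the last step uses $k^k\le e^kk!$ and $4\sqrt d\le R\le5\sqrt d$.

For $t\in\mathbb R^d$, set $w_t=w_{t_1}\otimes\dots\otimes w_{t_d}$. By (6), this product and all its partial products have total variation at most $e$. Pass from the point mass at $t$ to $w_t$ by changing one coordinate at a time. The $i$-th change costs at most $e$ times the bound (7), with $\partial_i^kg$ in place of $g^{(k)}$. The total error is at most $eC^k(d+d^{k/2})\max_i\|\partial_i^kg\|_\infty$. ∎

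## Appendix C. Proof of Theorem 7

Let $f\in\mathcal F_k$, and put
$$g(t)=f\big(\cos(2\pi t_1/m),\dots,\cos(2\pi t_d/m)\big).$$
Then $g$ has period $m$ in each coordinate, and $g(t(x))=f(x)$.

The $r$-th derivative of $f(\cos\theta_1,\dots,\cos\theta_d)$ in $\theta_i$ is a sum of at most $r!$ terms, each equal to $\pm\partial_i^lf$ times $l$ sines and cosines for some $l\le r$. Indeed, differentiating one such term produces at most $r+1$ terms of the same kind. Hence
$$\|\partial_i^kg\|_\infty\le B:=k!\,(2\pi/m)^k.$$

Expand the restriction of $g$ to $\mathbb Z^d$ as in (2). Since $w_{t(x)}$ is supported on $\mathbb Z^d$, we have $\langle g,w_{t(x)}\rangle=\sum_j\hat g_j\phi_j(x)$. So Lemma 6 gives
$$\Big\|f-\sum_j\hat g_j\phi_j\Big\|_\infty\le(Ck)^kd^{\max\{1,k/2\}}m^{-k}.\tag{8}$$

The $k$-th forward difference of $g$ in coordinate $i$, with step one, is an average of values of $\partial_i^kg$. It is therefore bounded by $B$. Its Fourier coefficients are $(e^{2\pi\mathrm iK_{j,i}/m}-1)^k\hat g_j$, and $|e^{2\pi\mathrm iu}-1|\ge4|u|$ for $|u|\le1/2$. By (2),
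$$\sum_j|K_{j,i}|^{2k}|\hat g_j|^2\le(m/4)^{2k}B^2=(\pi/2)^{2k}(k!)^2.$$
Summing over $i$, and using (1) and $|\hat g_1|\le1$, we obtain
$$\sum_jj^{2k/d}|\hat g_j|^2\le1+d\,(5^kk!)^2.$$
The Cauchy–Schwarz inequality now gives
$$\Big|\sum_j\hat g_j\langle\phi_j,p-q\rangle\Big|\le(Ck)^k\sqrt d\,\|\Phi(p)-\Phi(q)\|_2.$$
The sum on the left differs from $\langle f,p-q\rangle$ by at most twice the bound (8). Taking the supremum over $f$ completes the proof. ∎

## Appendix D. Proof of Lemma 9

Put $\rho=\|\Phi(p)-v\|_2$. The greedy choice is at least as good as a random point $y$ drawn from $p$, so
$$\begin{aligned}\|r_{s+1}\|_2^2&\le\mathbb E_y\|r_s+\Phi(y)-v\|_2^2\\&=\|r_s+\Phi(p)-v\|_2^2+\mathbb E_y\|\Phi(y)-\Phi(p)\|_2^2\le(\|r_s\|_2+\rho)^2+b^2.\end{aligned}$$
It follows by induction that $\|r_s\|_2\le s\rho+b\sqrt s$, because
$$\big((s+1)\rho+b\sqrt s\big)^2+b^2\le\big((s+1)\rho+b\sqrt{s+1}\big)^2.$$
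Finally, $r_T/T=\Phi(p_Y)-v$. ∎

## Appendix E. Computational complexity of Algorithm 1

As in Ding et al. (2026a), we fix $k$ and $d$ and count operations on real numbers. One value of $\Phi$ costs $O_{k,d}(M)$ operations. Steps 1 and 2 therefore cost $O_{k,d}(n+M|\mathcal G|)$, and Step 3 costs $O_{k,d}(TM|\mathcal G|)$. Since $M\le N$, $T\le2N^2$ and $|\mathcal G|\le2^dN^{\min\{k,d\}}$, the total is
$$O_{k,d}\big(n+N^{\min\{k,d\}+3}\big).$$
This is polynomial in $n$, because $N\le3n$. We have not optimized the exponent, which is one larger than that in the complexity appendix of Ding et al. (2026a).
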